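\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\ones}{\mathbf 1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Exact stability index for slow Markov chains]{The exact stability index of the nonlinear filter for slowly switching Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential rate at which the filter of a finite state Markov chain forgets its initial condition is computed in the slow switching limit, for any number of states and any pair of initial conditions. If the states have distinct noise distributions, the limit equals Chigansky's upper bound, previously known to be attained for two states. Otherwise the bound can be strict, and the limit is given by a formula of linear algebra. The method also yields the high signal-to-noise limit for the Wonham filter, closing the gap between the bounds of Atar and Zeitouni.
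\end{abstract}
\maketitle

\section{Introduction and the main results}

Let $\Lambda=(\lambda_{ij})$ be an irreducible stochastic matrix of order $d\ge2$ with stationary distribution $\mu$. For a small $\eps>0$, the signal $X^\eps=(X^\eps_n)_{n\ge0}$ is the Markov chain on $\{1,\dots,d\}$ with initial distribution $\nu$ and transition matrix $\Lambda^\eps=I+\eps(\Lambda-I)$. The observations are $Y^\eps_n=\xi_n(X^\eps_n)$, $n\ge1$, where the vectors $\xi_n$ are i.i.d.\ and independent of the signal, and $\xi_n(i)$ has density $g_i$ with respect to a measure $\varphi$. The conditional distribution of $X^\eps_n$ given $Y^\eps_1,\dots,Y^\eps_n$ is $\pi_n=\rho_n/|\rho_n|$, where $|\cdot|$ is the $\ell^1$ norm and $\rho_n$ solves the Zakai equation
\begin{equation}\label{zak}
\rho_n=G(Y^\eps_n)\Lambda^{\eps*}\rho_{n-1},\qquad \rho_0=\nu .
\end{equation}
Here $G(y)=\mathrm{diag}\big(g_1(y),\dots,g_d(y)\big)$ and $*$ denotes transposition. Starting \eqref{zak} from another distribution $\bar\nu$ produces $\bar\rho_n$ and $\bar\pi_n$. The \emph{stability index} of the filter is
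$$
\gamma(\eps)=\lim_{n\to\infty}\frac1n\log|\pi_n-\bar\pi_n| .
$$

The only assumption on the noise will be
\begin{equation}\label{ass}
\D(g_i\parallel g_j):=\int g_i\log\frac{g_i}{g_j}\,d\varphi<\infty\qquad\text{for all } i,j .
\end{equation}
It makes the noise distributions equivalent. The filter does not depend on the choice of $\varphi$, so we take $\varphi$ to be the law of $\xi_1(1)$. Then $\log g_j=\log(g_j/g_1)$ is integrable under every noise distribution, and \eqref{zak} has finite Lyapunov exponents $\chi_1(\eps)\ge\dots\ge\chi_d(\eps)$.

The study of $\gamma$ by means of Lyapunov exponents goes back to Delyon and Zeitouni \cite{DZ} and Atar and Zeitouni \cite{AZ}. Under conditions which imply \eqref{ass}, Chigansky \cite{Ch1} proved that
\begin{equation}\label{old}
\varlimsup_{\eps\to0}\gamma(\eps)\le-\sum_{i=1}^d\mu_i\min_{j\ne i}\D(g_i\parallel g_j),
\end{equation}
and that for $d=2$ the right hand side is the limit. For finite alphabets, $\chi_1$ is essentially the entropy rate of the observations, whose finer asymptotics were studied by Peres and Quas \cite{PQ}. The top exponent of slowly switching positive systems is treated in \cite{MSS}.

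We know of no lower bound matching \eqref{old} for $d\ge3$. The obstacle is that $\gamma$ is governed by the exterior product $\rho_n\wedge\bar\rho_n$, whose evolution is not positive, so that cancellations have to be ruled out.

\begin{thm}\label{thm1}
Assume \eqref{ass} and let the noise distributions be pairwise distinct. Then for any $\nu\ne\bar\nu$
\begin{equation}\label{mr}
\lim_{\eps\to0}\gamma(\eps)=-\sum_{i=1}^d\mu_i\min_{j\ne i}\D(g_i\parallel g_j).
\end{equation}
Moreover, if $0=D_i^{(1)}\le\dots\le D_i^{(d)}$ are the numbers $\D(g_i\parallel g_j)$, $j=1,\dots,d$, in increasing order, then
\begin{equation}\label{spec}
\lim_{\eps\to0}\big(\chi_k(\eps)-\chi_1(\eps)\big)=-\sum_{i=1}^d\mu_iD_i^{(k)},\qquad k=1,\dots,d .
\end{equation}
\end{thm}

Without distinctness \eqref{mr} is false in general, and the correct statement needs some definitions. Split the states into classes $J$ with the same noise distribution, and let $P_J$ be the corresponding coordinate projections. Call a subspace of $\C^d$ \emph{invariant} if it is preserved by $\Lambda^*$ and by all $P_J$. The \emph{factors} of an invariant subspace $V$ are the quotients $V_k/V_{k-1}$ in a maximal chain of invariant subspaces $0=V_0\subsetneq\dots\subsetneq V_s=V$. By the Jordan--H\"older theorem they do not depend on the chain, up to order and isomorphism. A factor is \emph{principal} if $\Lambda^*$ has the eigenvalue $1$ on it.

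To a factor $E$ attach a list of $\dim E$ densities, in which the density of the class $J$ is repeated as many times as the rank of $P_J$ on $E$. Let $D_i^{(1)}(E)\le D_i^{(2)}(E)\le\dots$ be the numbers $\D(g_i\parallel g)$, as $g$ runs through this list, and put
$$
\Gamma(E)=\begin{cases}\sum_i\mu_iD_i^{(2)}(E),& E\text{ is principal},\\[2pt]
\sum_i\mu_iD_i^{(1)}(E),&\text{otherwise}.\end{cases}
$$
Finally, let $V(\nu,\bar\nu)$ be the smallest invariant subspace containing $\nu-\bar\nu$, provided this subspace is orthogonal to $\ones=(1,\dots,1)^*$. Otherwise let $V(\nu,\bar\nu)$ be the smallest invariant subspace containing both $\nu$ and $\bar\nu$. The first case occurs when the two priors give the same law of the observations (cf.\ the nonobservable space in \cite{vH}).

\begin{thm}\label{thm2}
Assume \eqref{ass}. For any $\nu\ne\bar\nu$ and small $\eps$, the index $\gamma(\eps)$ is a.s.\ constant, and
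\begin{equation}\label{gen}
\lim_{\eps\to0}\gamma(\eps)=-\min\big\{\Gamma(E):\ E\text{ is a factor of }V(\nu,\bar\nu)\big\}.
\end{equation}
\end{thm}

A few comments are in order.

\smallskip\noindent
{\bf 1.} The formulas \eqref{mr} and \eqref{spec} hold whenever $\C^d$ has no nontrivial invariant subspace, which is all that their proof uses. In the presence of such subspaces, \eqref{old} can be strict and the limit can depend on the priors.

\begin{exmp}
Let $d=4$, $\lambda_{ij}\equiv1/4$, $g_1=g_2=g$ and $g_3=g_4=g'\ne g$. The right hand side of \eqref{old} is zero. The space $\C^4$ is the sum of the invariant lines spanned by $e_1-e_2$ and $e_3-e_4$, and of the principal factor, spanned by $e_1+e_2$ and $e_3+e_4$. For $(\nu,\bar\nu)$ equal to $(e_1,e_2)$, $(e_3,e_4)$ and $\big(\frac{e_1+e_2}2,\frac{e_3+e_4}2\big)$, the limit \eqref{gen} is respectively
$$
-\tfrac12\D(g'\parallel g),\qquad-\tfrac12\D(g\parallel g'),\qquad-\tfrac12\D(g'\parallel g)-\tfrac12\D(g\parallel g').
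$$
\end{exmp}

\noindent
{\bf 2.} Assumption \eqref{ass} cannot be dropped. Keep $\Lambda$ as in the example and take four distinct densities. Let the divergences be finite within the pairs $\{g_1,g_2\}$ and $\{g_3,g_4\}$, and let the two pairs have disjoint supports. At a jump from one pair to the other, $G(Y^\eps_{n+1})\Lambda^{\eps*}G(Y^\eps_n)$ has rank one. Hence $\gamma(\eps)=-\infty$, while the right hand side of \eqref{mr} is finite.

\smallskip\noindent
{\bf 3.} In continuous time, slow switching is the same as weak noise. Let $X$ be an irreducible chain with intensities matrix $Q$ and stationary distribution $\mu$, observed via $dY_t=h_{X_t}dt+\sigma dB_t$, and let $\gamma_\sigma$ be the stability index of the Wonham filter. Atar and Zeitouni \cite{AZ} showed that the limit points of $\sigma^2\gamma_\sigma$ as $\sigma\to0$ lie between
$$
-\frac12\sum_i\mu_i\sum_j(h_i-h_j)^2\qquad\text{and}\qquad-\frac12\sum_i\mu_i\min_{j\ne i}(h_i-h_j)^2 .
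$$
These bounds agree for $d=2$, where an exact formula is available \cite{Ch2}. The dependence of the index on the priors for $d>2$ is noted in \cite{Ch2} as unclear.

\begin{thm}\label{thm3}
For any $h$ and $\nu\ne\bar\nu$, the limit of $\sigma^2\gamma_\sigma$ as $\sigma\to0$ exists and is given by \eqref{ctgen} below. If $h_1,\dots,h_d$ are distinct, then
$$
\lim_{\sigma\to0}\sigma^2\gamma_\sigma=-\frac12\sum_{i=1}^d\mu_i\min_{j\ne i}(h_i-h_j)^2 .
$$
\end{thm}

No rate of convergence is claimed in any of the three theorems.

\section{The proof of Theorems \ref{thm1} and \ref{thm2}}

As in \cite{AZ,Ch1}, the starting point is that $|\pi_n-\bar\pi_n|$ and $|\rho_n\wedge\bar\rho_n|/(|\rho_n||\bar\rho_n|)$ are within constant multiples of each other. Thus
\begin{equation}\label{gam}
\gamma(\eps)=\lim_n\frac1n\log|\rho_n\wedge\bar\rho_n|-\lim_n\frac1n\log|\rho_n|-\lim_n\frac1n\log|\bar\rho_n| .
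\end{equation}
Time will be cut into blocks whose length is a large multiple of $\log\eps^{-1}$. Within a block the product of matrices is nearly diagonal, and joining two blocks will be shown to cost only a power of $\eps$.

Gluing blocks of logarithmic length is the strategy of Ledrappier and Young \cite{LY} and of Froyland, Gonz\'alez-Tokman and Quas \cite{FGQ}, who use absolutely continuous perturbations of the matrices. Here the only randomness available is that of the observations, which may be binary, and the gluing estimate is derived from algebra. The use of Zariski closures for Lyapunov exponents follows Gol'dsheid and Margulis \cite{GM}.

\subsection{Notation}\label{sec-not}
Hereafter $\eps\le1/3$, so that $\Lambda^\eps$ is invertible, $L=\Lambda^*-I$, and the superscript in $X^\eps,Y^\eps$ is dropped. Identify an observation $y$ with the positive diagonal matrix $G(y)$. Let $P_i$ be the law of an observation in state $i$, and let $\Sigma$ be the common support of the $P_i$ in the group of such matrices. Lemmas \ref{lem-top} and \ref{lem-vec} use only the following features of the model.
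\begin{enumerate}
\item[(m1)] Given the history up to time $n$, the law of the future depends only on $X_n$. If $X_0\sim\mu$, the sequence $Y$ is stationary and ergodic.
\item[(m2)] The laws $P_i$ and the law of $Y_1$ have full support in $\Sigma$. The laws of the whole sequence $Y$ under different initial states are equivalent.
\item[(m3)] The signal stays in its current state $i$ for $\ell$ time units with probability $1-O(\eps\ell)$. Given this event, the corresponding observations are i.i.d.\ with law $P_i$.
\end{enumerate}
The equivalence in (m2) holds because, once $(\Lambda^\eps)^q$ is positive, the law of $(Y_1,\dots,Y_q,X_q)$ has a positive density with respect to a fixed product measure, for every initial state.

We consider operators $\Phi(z,y)$ on a finite dimensional complex space $E$ with the following properties.
\begin{enumerate}
\item[(c1)] $\Phi$ is entire in $z$ and continuous in $y\in\Sigma$. In some fixed basis $\Phi(0,y)$ is diagonal, with entries $\phi_a(y)$.
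\item[(c2)] For $0\le\eps\le1/3$,
$$
\|\Phi(\eps,y)^{\pm1}\|\le e^{b(y)},\qquad\|\Phi(0,y)^{-1}\Phi(\eps,y)-I\|\le\eps e^{b(y)} .
$$
Here $b$ is integrable under each $P_i$, and $b(Y_n)\le\beta_n$ for an integrable i.i.d.\ sequence $(\beta_n)$ whose law does not depend on $\eps$.
\end{enumerate}
By \eqref{ass}, these hold for the operators induced by $G(y)(I+zL)$ on any factor and on its exterior powers, with $\beta_n=\max_ib(\xi_n(i))$.

For a word $w=(y_1,\dots,y_n)$ put $\Phi(z,w)=\Phi(z,y_n)\cdots\Phi(z,y_1)$, and let $M_n=\Phi(\eps,(Y_1,\dots,Y_n))$. The top exponent is
$$
\chi^\eps(E)=\lim_n\frac1n\log\|M_n\|=\inf_n\frac1n\E\log\|M_n\|,
$$
where the expectation refers to $X_0\sim\mu$. Recall that the top exponent of a block triangular product is the largest of those of its diagonal blocks \cite{FK}, that top exponents add under tensor products, and that $\chi^\eps(\wedge^k\C^d)=\chi_1(\eps)+\dots+\chi_k(\eps)$ \cite{Ar}.

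\subsection{The limit of the top exponent}
Let $N=(\dim E)^2$. Call $\Phi$ \emph{spreading} if for every $r\ge N$ there are words $w_1,\dots,w_r$ of a common length such that, for every $N$-element set $S\subset\{1,\dots,r\}$, the determinant $\Delta_S(z)$ of the vectors $\Phi(z,w_j)\in\End E$, $j\in S$, is not identically zero.

\begin{lem}\label{lem-top}
If $\Phi$ is spreading, then
$$
\lim_{\eps\to0}\chi^\eps(E)=\kappa(E):=\sum_{i=1}^d\mu_i\kappa_i,\qquad\kappa_i=\max_a\int\log|\phi_a|\,dP_i .
$$
\end{lem}

\begin{proof}
Use the maximum norm in the basis of (c1). Fix $\tau>0$ and let $T=\lceil\tau\log\eps^{-1}\rceil$.

\emph{Step 1. If the $Y_t$ are i.i.d.\ with law $P_i$, then $T^{-1}\log\|M_T\|\to\kappa_i$ in probability as $\eps\to0$.}

Write $\Phi(\eps,Y_t)=\Theta_t(I+\eps R_t)$ with $\Theta_t=\Phi(0,Y_t)$, and take $0<\delta<1/(4\tau)$. By the strong law of large numbers and (c2), with probability tending to one, for all $0\le s\le t\le T$,
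$$
\|\Theta_t\cdots\Theta_{s+1}\|\le e^{\kappa_i(t-s)+\delta T},\qquad\|R_t\|\le e^{\delta T},\qquad\|\Theta_T\cdots\Theta_1\|\ge e^{(\kappa_i-\delta)T}.
$$
Expand $M_T$ in powers of $\eps$. A term containing $k$ of the matrices $R_t$ contains $k+1$ diagonal stretches of total length $T$. Therefore
$$
\|M_T-\Theta_T\cdots\Theta_1\|\le e^{(\kappa_i+\delta)T}\big((1+\eps e^{2\delta T})^T-1\big)=o\big(e^{(\kappa_i-\delta)T}\big),
$$
because $T\eps e^{4\delta T}\to0$. As $\delta$ can be arbitrarily small, the claim follows.

The variables $T^{-1}\log\|M_T\|$ are dominated in absolute value by the uniformly integrable averages $T^{-1}\sum_{t\le T}\beta_t$. Hence Step 1 and (m3) give
$$
\varlimsup_{\eps\to0}\chi^\eps(E)\le\lim_{\eps\to0}T^{-1}\E\log\|M_T\|=\kappa(E).
$$

\emph{Step 2. For every $\eta>0$ there are $m$ and $C>0$ such that for all small $\eps$, all $i$, all $B\in\End E$ and all $v\in E$}
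\begin{equation}\label{glue}
P_i^{\otimes m}\big\{w:\ |B\Phi(\eps,w)v|\ge\eps^C\|B\|\,|v|\big\}\ge1-\eta .
\end{equation}

Take $r\ge3N/\eta$ and words $w_1,\dots,w_r\in\Sigma^n$ as in the definition of spreading. At some point $z_0$ all the determinants $\Delta_S$ are nonzero. By continuity this remains true when each $w_j$ varies in an open neighbourhood $O_j$. Put $p=\min_{i,j}P_i^{\otimes n}(O_j)>0$. Then
$$
P_i^{\otimes n}\ge\frac pr\sum_{j=1}^rP_i^{\otimes n}(\,\cdot\mid O_j).
$$
So a word with law $P_i^{\otimes n}$ can be sampled as follows. Draw independent words $Z_j\sim P_i^{\otimes n}(\,\cdot\mid O_j)$ and an independent uniform index $\iota\in\{1,\dots,r\}$. With probability $p$ call the word \emph{marked} and let it be $Z_\iota$. Otherwise draw it from the normalized remainder of the measure.

Let $w$ be the concatenation of $q$ independent such words, where $(1-p)^q\le\eta/3$, and let $m=nq$. If one of them is marked, split the product at the first marked word:
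$$
\Phi(\eps,w)=M''\,\Phi(\eps,Z_\iota)\,M' .
$$
The index $\iota$ is uniform and independent of $M'$, $M''$ and $Z_1,\dots,Z_r$.

The determinants $\Delta_S$ built from $Z_1,\dots,Z_r$ are nonzero entire functions, so they vanish at $0$ to finite order at most. By Cramer's rule and (c2), there is a finite random $C_0$ such that for $\eps<1/C_0$
\begin{equation}\label{cram}
\|M'^{-1}\|,\ \|M''^{-1}\|\le\eps^{-1},\qquad\max_{j\in S}\big|\psi\big(\Phi(\eps,Z_j)\big)\big|\ge\eps^{C_0}\|\psi\|
\end{equation}
for all $N$-element sets $S$ and all linear functionals $\psi$ on $\End E$. A deterministic $C_0$ will do outside an event of probability $\eta/3$, which does not involve $\iota$, $B$ or $v$.

Choose a unit covector $f$ with $|fB|=\|B\|$, and let $\psi(Z)=fBM''ZM'v$. Then $\|\psi\|=|fBM''|\,|M'v|\ge\eps^2\|B\|\,|v|$. By \eqref{cram}, fewer than $N$ values of $\iota$ violate $|\psi(\Phi(\eps,Z_\iota))|\ge\eps^{C_0+2}\|B\|\,|v|$. Since $N/r\le\eta/3$, this proves \eqref{glue} with $C=C_0+2$.

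\emph{Step 3. The lower bound.}

Let $X_0\sim\mu$, fix $v\ne0$, and put $\ell=m+T$ and
$$
\zeta_k=\log\big(|M_{(k+1)\ell}v|/|M_{k\ell}v|\big).
$$
Condition on the history up to time $k\ell$ and let $i=X_{k\ell}$. With probability $1-o(1)$ the signal does not jump during the next $\ell$ time units. In that case the product over this block is $B\Phi(\eps,w)$, where $w\sim P_i^{\otimes m}$ and $B$ is an independent product of $T$ factors. By Steps 1 and 2, for small $\eps$ and all $k$, the inequality
$$
\zeta_k\ge(\kappa_{X_{k\ell}}-\eta)T-C\log\eps^{-1}
$$
holds with probability at least $1-2\eta$. In any case $\zeta_k\ge-\sum_{k\ell<t\le(k+1)\ell}\beta_t$. Let
$$
u(s)=\inf_{a>0}\big(as+\E\beta_1\ones_{\{\beta_1>a\}}\big).
$$
This bounds the integral of $\beta_t$ over any event of probability at most $s$, and $u(s)\to0$ as $s\to0$. We obtain
$$
\E\zeta_k\ge T\Big(\kappa(E)-\eta-C/\tau-2\eta\max_i|\kappa_i|\Big)-\ell\,u(2\eta).
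$$
Now $\chi^\eps(E)\ge\inf_k\E\zeta_k/\ell$, and $m$, $C$ do not depend on $\tau$. Letting $\eps\to0$, then $\tau\to\infty$ and then $\eta\to0$ gives $\varliminf\chi^\eps(E)\ge\kappa(E)$.
\end{proof}

The next lemma adapts a theorem of Furstenberg and Kifer \cite{FK} on i.i.d.\ products.

\begin{lem}\label{lem-vec}
Fix $\eps$ and $v\ne0$. Let $F$ be the smallest subspace containing $v$ and preserved by all $\Phi(\eps,y)$. Then $n^{-1}\log|M_nv|\to\chi^\eps(F)$ a.s.
\end{lem}

\begin{proof}
By the Oseledec theorem there is a random proper subspace $S\subset F$, determined by $Y$, such that $n^{-1}\log|M_nu|\to\chi^\eps(F)$ precisely for $u\in F\setminus S$. Let $p_i(u)=\P(u\in S\mid X_0=i)$. By (m1), the conditional probability of $\{u\in S\}$ given the history up to time $n$ is $p_{X_n}(M_nu)$.

By (m2), the set $F_0=\{u:p_i(u)=1\}$ does not depend on $i$. It is a subspace contained in $S$ a.s., hence a proper one. For $u\in F_0$ we have $p_{X_1}(M_1u)=1$ a.s. Thus $\Phi(\eps,y)F_0=F_0$ for almost all $y$, and by continuity for all $y$. Consequently $v\notin F_0$, and $M_nv\notin F_0$ for all $n$.

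We claim that $\sup_{u\notin F_0}p_i(u)<1$. If not, choose $u_k\notin F_0$ with $\sum_k(1-p_i(u_k))<\infty$. The decreasing subspaces $\mathrm{span}\{u_k:k\ge l\}$ stabilize at some $F_1\not\subset F_0$. But $F_1\subset S$ a.s.\ by the Borel--Cantelli lemma, a contradiction.

So the martingale $p_{X_n}(M_nv)$ stays away from $1$. It converges to the indicator of $\{v\in S\}$, which must therefore vanish.
\end{proof}

\subsection{A criterion for spreading}
Let $K$ be an algebraically closed field of characteristic zero. The following standard facts are used (see \cite{Bo}, and \cite[\S19.1]{Hu} for Lie algebras).
\begin{itemize}
\item The Zariski closure of a semigroup of invertible matrices is a group.
\item A connected algebraic group and its Lie algebra have the same invariant subspaces.
\item If a connected algebraic group or a Lie algebra acts irreducibly, so does its derived group or algebra. The derived group is closed and connected.
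\item The Zariski closure of the cyclic group generated by a matrix with eigenvalues $\alpha_j$ is the product of a connected unipotent group and of
\begin{equation}\label{torus}
\Big\{\mathrm{diag}(t_j):\ \prod t_j^{n_j}=1\text{ whenever }\prod\alpha_j^{n_j}=1,\ n_j\in\mathbb Z\Big\},
\end{equation}
written in an eigenbasis of the semisimple part. It is connected if the $\alpha_j$ generate a torsion free multiplicative group.
\end{itemize}

\begin{lem}\label{lem-gp}
Let $\G$ be the Zariski closure of the group generated by a family of invertible operators on a $K$-space $E$. Suppose that its identity component $\G^0$ acts irreducibly. Then for every $r\ge N=(\dim E)^2$ there are $r$ products of members of the family, all of the same length, any $N$ of which are linearly independent.
\end{lem}

\begin{proof}
The $r$-tuples of products of equal length form a semigroup, so their Zariski closure $\mathcal T\subset\G^r$ is a group. For any products $a,b$ it contains $(ab,ba,\dots,ba)$ and $(ba,\dots,ba)$, and hence $(aba^{-1}b^{-1},1,\dots,1)$. By density this holds for all $a,b\in\G$, and likewise in the other coordinates. Thus $\mathcal T\supset\mathcal S^r$, where $\mathcal S=[\G^0,\G^0]$.

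The group $\mathcal S$ acts irreducibly, so it spans $\End E$ by Burnside's theorem. Each of the $\binom rN$ determinants is therefore a nonzero function on the irreducible variety $\mathcal S^r$, and so is their product. Hence this product cannot vanish on a dense subset of $\mathcal T$.
\end{proof}

\subsection{The group of the filter}\label{sec-grp}
Let $\A$ be the complex algebra generated by $\Lambda^*$ and the $P_J$. Since $1$ is an algebraically simple eigenvalue of $\Lambda^*$, the projection $\mu\ones^*$ belongs to $\A$. Define
$$
\U=\A\mu,\qquad\N=\{x:\ \ones^*ax=0\text{ for all }a\in\A\},\qquad W=\U/(\U\cap\N).
$$
If $x\notin\N$, then $\A x$ contains a nonzero multiple of $\mu$, so
\begin{equation}\label{reach}
x\notin\N\ \Longrightarrow\ \A x\supset\U .
\end{equation}
It follows that $W$ is irreducible, and it is the unique principal factor of $\C^d$. Its list contains every noise density, because $P_J\mu\in\U\setminus\N$.

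Now take for $K$ the algebraic closure of $\C(z)$, and mark extension of scalars by the subscript $K$. Let $\G\subset GL_d(K)$ be the Zariski closure of the group generated by
$$
A_y=G(y)(I+zL),\qquad y\in\Sigma,
$$
and let $\g=\mathrm{Lie}(\G)+KI$.

\begin{lem}\label{lem-grp}\leavevmode
\begin{enumerate}
\item[(i)] The $A_y$ generate the algebra $\A_K$. Their values at any $z=\eps\in(0,1/3]$ generate $\A$.
\item[(ii)] $\G$ is connected.
\item[(iii)] $\g$ contains $u\psi$ for every column $u\in\U_K$ and every row $\psi$ vanishing on $\N_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The generated algebra contains $A_yA_{y'}^{-1}=G(y)G(y')^{-1}$. These diagonal matrices fail to separate the indices $j,k$ only if $g_j/g_k$ is constant, that is, if $g_j=g_k$. So the algebra contains all $P_J$, hence all $G(y)$, and hence $L$. The reverse inclusion is clear.

(ii) Expand the eigenvalues $\alpha_j$ of $A_y$ in Puiseux series at $z=0$. Their constant terms are the diagonal entries of $G(y)$, which are positive. A root of unity of the form $\prod\alpha_j^{n_j}$ is thus positive and equals $1$. So each $A_y$ lies in a connected subgroup of $\G$.

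(iii) Fix $y$ and this time expand at $z=\infty$, where $z^{-1}A_y\to G(y)L$. The matrix $G(y)L$ is irreducible, has nonnegative off-diagonal entries and annihilates the positive vector $\mu$. By the Perron--Frobenius theorem, $0$ is an algebraically simple eigenvalue of it. Hence $d-1$ eigenvalues of $A_y$, say $\alpha_2,\dots,\alpha_d$, have degree $1$ in $z$. The polynomial $\det A_y$ has degree $d-1$, so $\alpha_1$ has degree $0$.

Every relation $\prod\alpha_j^{n_j}=1$ therefore forces $n_2+\dots+n_d=0$, and the group \eqref{torus} contains $\mathrm{diag}(1,t,\dots,t)$ for all $t\ne0$. Consequently $\g$ contains the rank one spectral projection $p=vf$ of $\alpha_1$, where $v$ is a column, $f$ is a row and $fv=1$. The matrix $G(y)L$ is singular on $\U$ and invertible on $\N$. So $\alpha_1$ is an eigenvalue of $A_y$ on $\U_K$ but not on $\N_K$, which means that $v\in\U_K\setminus\N_K$.

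The rest is a variant of the classical argument for Lie algebras with a rank one element (cf.\ \cite[Ch.~1]{Ka}). Decomposing $x\in\g$ along the eigenspaces of $\ad p$ shows that $(I-p)xp$ and $px(I-p)$ lie in $\g$. Since $pxp\in Kp$, also $xp$ and $px$ lie in $\g$. Put
$$
\mathcal C=\{u:uf\in\g\},\qquad\mathcal R=\{\psi:v\psi\in\g\}.
$$
For $x\in\g$, $u\in\mathcal C$ and $\psi\in\mathcal R$,
$$
[x,uf]\,p=(xu)f-(fxv)\,uf,\qquad p\,[x,v\psi]=(fxv)\,v\psi-v(\psi x).
$$
Thus $\g\,\mathcal C\subset\mathcal C$ and $\mathcal R\g\subset\mathcal R$. By (ii) and (i), the same holds with $\A_K$ in place of $\g$.

As $v\in\mathcal C\setminus\N_K$, the argument of \eqref{reach} gives $\mathcal C\supset\U_K$. As $f\in\mathcal R$ does not vanish on $\U_K$, we have $fa\mu\ne0$ for some $a\in\A$. So $\mathcal R$ contains $\ones^*$, and hence contains $\ones^*\A_K$, the annihilator of $\N_K$. Finally, $u\psi=[uf,v\psi]+(\psi u)p\in\g$.
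\end{proof}

By (i) and Burnside's theorem, $\G$ acts irreducibly on $E_K$ for every factor $E$. By (iii), $\g$ induces all linear operators on $W_K$, so $\G$ also acts irreducibly on $\wedge^kW_K$. In view of (ii) and Lemma \ref{lem-gp}, the operators induced on $E$ and on $\wedge^kW$ are spreading. Put
$$
c=\sum_i\mu_i\int g_i\log g_i\,d\varphi .
$$
Then Lemma \ref{lem-top} gives, as $\eps\to0$,
\begin{equation}\label{lims}
\chi^\eps(E)\to c-\sum_i\mu_iD_i^{(1)}(E),\qquad\chi^\eps(\wedge^kW)\to kc-\sum_i\mu_i\sum_{l=1}^kD_i^{(l)}(W).
\end{equation}
In particular $\chi^\eps(W)\to c$ and $\chi^\eps(\wedge^2W)\to2c-\Gamma(W)$, while $\chi^\eps(E)\to c-\Gamma(E)\le c$ for the other factors.

\subsection{Completion of the proof}
By Lemmas \ref{lem-vec} and \ref{lem-grp}(i), the growth rate of $\rho_n$ is $\chi^\eps(\A\nu)$. By \eqref{reach}, $W$ is a factor of $\A\nu$, so this rate tends to $c$. The same is true for $\bar\rho_n$. Write $V=V(\nu,\bar\nu)$, and let $\Gamma_*$ be the minimum in \eqref{gen}.

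\emph{The case $\nu-\bar\nu\in\N$.} Here $|\rho_n|=|\bar\rho_n|$, so $\pi_n-\bar\pi_n=(\rho_n-\bar\rho_n)/|\rho_n|$ and
$$
\gamma(\eps)=\chi^\eps(V)-\chi^\eps(\A\nu).
$$
Since $V$ is orthogonal to $\ones$, it has no principal factor. Thus $\chi^\eps(V)\to c-\Gamma_*$, which proves \eqref{gen}.

\emph{The case $\nu-\bar\nu\notin\N$.} Now $V=\A\nu+\A\bar\nu\supset\U$. There are at least two classes $J$, since otherwise $\N=\ones^\perp$. So $\dim W\ge2$. The vectors $\nu,\bar\nu$ are linearly independent modulo $\N$, because $\N\subset\ones^\perp$.

Let $F$ be the $K$-span of the images of $\nu\wedge\bar\nu$ under all products of the $A_y$, the empty one included. It is preserved by $\G$ and by $\g$, the latter acting by derivations. Choose a row $\psi$ vanishing on $\N$ with $\psi\nu=1$ and $\psi\bar\nu=0$. For $u\in\U$, the element $u\psi\in\g$ sends $\nu\wedge\bar\nu$ to $u\wedge\bar\nu$. So $\U\wedge\bar\nu\subset F$, and by symmetry $\U\wedge\nu\subset F$. The subspace $\{x:\U_K\wedge x\subset F\}$ is preserved by $\G$ and contains $\nu$ and $\bar\nu$. Therefore $\U\wedge V\subset F$.

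The vectors spanning $F$ have entries in $\C[z]$. So each vector of a basis of $\U\wedge V$ is a finite combination of them with coefficients in $\C(z)$, and these coefficients have no poles at small $z=\eps>0$. Hence the subspace $F^\eps$, attached to $\nu\wedge\bar\nu$ by Lemma \ref{lem-vec}, satisfies
$$
\U\wedge V\subset F^\eps\subset\wedge^2V\qquad\text{for small }\eps .
$$

Take a maximal chain in $V$ passing through $\U\cap\N$ and $\U$, with factors $E_1,\dots,E_s$. In a basis adapted to it, the action on $\wedge^2V$ is block triangular, with diagonal blocks $\wedge^2E_a$ and $E_a\otimes E_b$, $a<b$. The blocks of $\U\wedge V$ include $\wedge^2W$ and $W\otimes E_b$ for all $E_b\ne W$. We have
$$
\chi^\eps(E_a\otimes E_b)=\chi^\eps(E_a)+\chi^\eps(E_b),\qquad\chi^\eps(\wedge^2E_a)\le2\chi^\eps(E_a).
$$
By \eqref{lims}, both $\chi^\eps(\U\wedge V)$ and $\chi^\eps(\wedge^2V)$ therefore tend to $2c-\Gamma_*$, and so does $\chi^\eps(F^\eps)$. Lemma \ref{lem-vec} and \eqref{gam} now yield \eqref{gen}. This proves Theorem \ref{thm2}.

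If the noise distributions are distinct, every invariant subspace is spanned by coordinate vectors, and hence is trivial by irreducibility of $\Lambda$. Then $V(\nu,\bar\nu)=W=\C^d$, so \eqref{gen} reduces to \eqref{mr}, and \eqref{spec} follows from \eqref{lims}. This proves Theorem \ref{thm1}.\qed

\section{The proof of Theorem \ref{thm3}}

Put $\eps=\sigma^2$, $L=Q^*$, $H=\mathrm{diag}(h_i)$ and $S=H^2/2$. Replace $X_t$ by $X_{\eps t}$ and $Y_t$ by $Y_{\eps t}/\eps$. The noise becomes a standard Brownian motion, the stability index becomes $\sigma^2\gamma_\sigma$, and the Zakai equation reads
$$
d\rho_t=\eps L\rho_t\,dt+H\rho_t\,dY_t .
$$
Let $\Sigma$ be the space of continuous paths on $[0,1]$ starting at zero, with the uniform norm. Regard $(Y_{n-1+t}-Y_{n-1})_{0\le t\le1}$ as the $n$-th observation. Then $P_i$ is the Wiener measure with drift $h_i$, and (m1)--(m3) hold. In particular, by Girsanov's theorem the joint law of the first observation and $X_1$ is equivalent to the product of the Wiener and counting measures, for every initial state.

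The solution operator over a unit interval is $\Phi(\eps,y)$, where
$$
\Phi(z,y)=\Theta_1R_1,\qquad\Theta_t=e^{y_tH-tS},\qquad\dot R_t=z\,\Theta_t^{-1}L\Theta_tR_t,\quad R_0=I .
$$
Let $\mathfrak k$ be the complex Lie algebra generated by $L$, $H$ and $S$, acting on $\wedge^k\C^d$ by derivations. In this section factors are taken with respect to $\mathfrak k$-invariant subspaces. The same formulas define $\Phi$ on every factor $E$. By Gronwall's inequality, (c1) and (c2) hold with $b(y)=Ce^{C\|y\|}$, which is integrable by the Gaussian tail of $\|y\|$. The same bound controls the evolution within a unit interval, so growth rates may be computed along the integers. The constant in Lemma \ref{lem-top} is
$$
\kappa(E)=\sum_i\mu_i\max_{(\alpha,s)}(h_i\alpha-s),
$$
where $(\alpha,s)$ runs over the joint eigenvalues of $H$ and $S$ on $E$. We will show that
\begin{equation}\label{ctgen}
\lim_{\sigma\to0}\sigma^2\gamma_\sigma=\max_E\kappa(E)-\sum_i\mu_ih_i^2 ,
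\end{equation}
where $E$ runs over the factors of the smallest $\mathfrak k$-invariant subspace of $\wedge^2\C^d$ containing $\nu\wedge\bar\nu$.

\begin{lem}\label{lem-ct}
For small $\eps>0$, a subspace of $\wedge^k\C^d$ is preserved by all $\Phi(\eps,y)$ if and only if it is $\mathfrak k$-invariant. Moreover, $\Phi$ is spreading on every factor of $\wedge^k\C^d$.
\end{lem}

\begin{proof}
Let $A=\eps L-S$, and let $\mathfrak l$ be the Lie algebra generated by $A$ and $H$. It contains the component of $A$ in the kernel of $\ad H$. This component is $A_0=\eps L_0-S$, where $L_0$ commutes with $H$ and hence with $S$. For small $\eps$, the spectra of $A_0$ on different eigenspaces of $S$ in $\wedge^k\C^d$ are disjoint. So the action of $S$ is a polynomial in that of $A_0$. Hence $\mathfrak l$ and $\mathfrak k$ have the same invariant subspaces.

Approximating a step function by continuous paths shows that the closure of $\{\Phi(\eps,y):y\in\Sigma\}$ contains
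\begin{equation}\label{step}
e^{sA}e^{tH}e^{(1-s)A},\qquad0\le s\le1,\quad t\in\mathbb R .
\end{equation}
A subspace preserved by all $\Phi(\eps,y)$ is thus preserved by $e^A$ and $H$. For small $\eps$ the spectrum of $A$ on $\wedge^k\C^d$ lies in the strip $|\mathrm{Im}\,\zeta|<\pi$, so $A$ acts as a polynomial in $e^A$. The subspace is therefore $\mathfrak l$-invariant, and so $\mathfrak k$-invariant. The converse is clear from the definition of $\Phi$.

Now fix one small $\eps$. By \eqref{step}, the Zariski closure of the group generated by the $\Phi(\eps,y)$ contains the one parameter groups $t\mapsto e^{sA}e^{tH}e^{-sA}$. Its Lie algebra contains $e^{sA}He^{-sA}$, and, by differentiation in $s$, all $(\ad A)^nH$. These elements generate an ideal of $\mathfrak l$ of codimension at most one, which therefore contains $[\mathfrak l,\mathfrak l]$. On a factor, $\mathfrak l$ acts irreducibly, and hence so does $[\mathfrak l,\mathfrak l]$. Lemma \ref{lem-gp} with $K=\C$ gives the required words, whose determinants are nonzero at $z=\eps$.
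\end{proof}

By Lemmas \ref{lem-top}, \ref{lem-vec} and \ref{lem-ct}, the growth rate of $\rho_t\wedge\bar\rho_t$ tends to the maximum in \eqref{ctgen}.

For $k=1$, the $\mathfrak k$-invariant subspaces are those preserved by $L$ and by the eigenprojections of $H$. As at the start of Section \ref{sec-grp}, the one generated by a probability vector has a factor on which every $h_j$ is an eigenvalue of $H$. Since
\begin{equation}\label{sq}
h_ih_j-\tfrac12h_j^2=\tfrac12h_i^2-\tfrac12(h_i-h_j)^2,
\end{equation}
this factor has the largest possible value of $\kappa$, namely $\frac12\sum_i\mu_ih_i^2$. The growth rates of $\rho_t$ and $\bar\rho_t$ tend to this value, and \eqref{ctgen} follows from \eqref{gam}.

Finally, let the $h_i$ be distinct. On the matrix unit $e_ie_j^*$ with $i\ne j$, the pair $(\ad H,\ad S)$ has the joint eigenvalue $\big(h_i-h_j,\frac12(h_i^2-h_j^2)\big)$, which is nonzero and determines $(i,j)$. So $\mathfrak k$ contains $e_ie_j^*$ whenever $L_{ij}\ne0$. Taking brackets along simple paths of the irreducible chain gives all off-diagonal matrix units, whence $\mathfrak k\supset\mathfrak{sl}_d$. Thus $\wedge^2\C^d$ is irreducible, and by \eqref{sq}
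$$
\kappa(\wedge^2\C^d)=\sum_i\mu_i\Big(h_i^2-\frac12\min_{j\ne i}(h_i-h_j)^2\Big).
$$
Substituting this into \eqref{ctgen} completes the proof.\qed

\end{document}
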